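# Positive solutions of the two-parameter fractional $(p,q)$-eigenvalue problem: resonance and multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<s_2<s_1<1<q<p<\infty$ and let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set. With the exception of at most one point, we determine all $(\alpha,\beta)$ for which
$$(-\Delta)_p^{s_1}u+(-\Delta)_q^{s_2}u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^d\setminus\Omega$$
has a positive solution. No hypothesis on the first eigenfunctions is needed. The remaining point is settled when $p>2q$, when $p=2$, and when $p$ is close to $q$. We show that the threshold curve meets the resonant line at a finite height, and we find regions with two and with three positive solutions. We also prove that first eigenfunctions of different orders are always linearly independent.

## 1. Introduction and Main Results

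This paper deals with positive solutions of
$$(-\Delta)_p^{s_1}u+(-\Delta)_q^{s_2}u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^d\setminus\Omega. \tag{EV}$$
Here $\alpha,\beta\in\mathbb R$, the set $\Omega$ is bounded, open and Lipschitz, and $0<s_2<s_1<1<q<p<\infty$ unless stated otherwise. We use the normalization
$$(-\Delta)^s_ru(x)=2\,\mathrm{P.V.}\int_{\mathbb R^d}\frac{|u(x)-u(y)|^{r-2}(u(x)-u(y))}{|x-y|^{d+sr}}\,dy .$$

For the local operator $-\Delta_p-\Delta_q$ on smooth domains, the theory is due to Bobkov and Tanaka. They constructed a threshold curve for existence [6], proved that the two first eigenfunctions are linearly independent [7], analysed the resonant case [8], and obtained two and three positive solutions [9]. Bobkov [5] recently gave an abstract form of the last result. The arguments of [8, 9] use $C^1$ regularity up to the boundary, which is not available for (EV).

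In the nonlocal case, Nguyen and Vo [22] treated $\alpha=\beta$ with weights. Giacomoni, Gouasmia and Mokrane [20] proved discrete Picone inequalities and applied them to problems of this type. The work closest to ours is that of Biswas and Sk [3], who constructed a threshold curve for (EV). Their description of the existence set needs two hypotheses: the first eigenfunctions are linearly independent, and the number $\alpha^*$ below is finite. Their independence theorem is restricted to $C^{1,1}$ sets and to $s_1p'/q'<s_2<s_1$. They also leave a borderline case open.

We have three aims.

**(a)** We remove both hypotheses and settle the borderline case.

**(b)** We describe the solutions at resonance, that is, when $\alpha$ is the first eigenvalue of $(-\Delta)^{s_1}_p$. The main tool is a gradient inequality near the first eigenfunction (Proposition 4.2). It holds for all $p>1$ and replaces boundary regularity.

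**(c)** We prove multiplicity all the way up to the threshold curve.

Let $W_0^{s,r}(\Omega)$ be the space of $u\in L^r(\mathbb R^d)$ which vanish outside $\Omega$ and satisfy
$$[u]_{s,r}^r:=\iint_{\mathbb R^d\times\mathbb R^d}\frac{|u(x)-u(y)|^r}{|x-y|^{d+sr}}\,dx\,dy<\infty.$$
Let $\lambda^1_{s,r}=\min [u]_{s,r}^r/\|u\|_r^r$ be the first eigenvalue, and let $\phi_{s,r}$ be its positive eigenfunction with $\|\phi_{s,r}\|_\infty=1$. We abbreviate
$$W=W_0^{s_1,p}(\Omega),\quad \|u\|=[u]_{s_1,p},\quad [u]=[u]_{s_2,q},$$
$$(\lambda_p,\phi)=(\lambda^1_{s_1,p},\phi_{s_1,p}),\qquad(\lambda_q,\psi)=(\lambda^1_{s_2,q},\phi_{s_2,q}).$$
Hölder's inequality gives $[u]\le C\|u\|$ on $W$. Let $A,B:W\to W^*$ be the derivatives of $\|u\|^p/p$ and $[u]^q/q$.

**Definition 1.1.** A *positive solution* of (EV) is a function $u\in W$ with $u>0$ a.e. in $\Omega$ and $Au+Bu=\alpha u^{p-1}+\beta u^{q-1}$ in $W^*$. Let $\mathcal S$ be the set of $(\alpha,\beta)$ for which one exists. We put
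$$\Gamma(\alpha)=\sup\{\beta:(\alpha,\beta)\in\mathcal S\}\quad(\alpha\ge\lambda_p),\qquad 
\alpha^*=\frac{\|\psi\|^p}{\|\psi\|_p^p},\qquad \beta^*=\frac{[\phi]^q}{\|\phi\|_q^q},$$
where $\alpha^*=\infty$ if $\psi\notin W$.

Our main result is the following.

**Theorem 1.2.** *We have $\lambda_p<\alpha^*\le\infty$ and $\lambda_q<\beta^*\le\Gamma(\lambda_p)<\infty$. The function $\Gamma$ is continuous on $[\lambda_p,\infty)$, strictly decreasing on $[\lambda_p,\alpha^*)$, equal to $\lambda_q$ on $[\alpha^*,\infty)$, and tends to $\lambda_q$ at infinity. A point $(\alpha,\beta)\ne(\lambda_p,\Gamma(\lambda_p))$ belongs to $\mathcal S$ if and only if one of the following holds:*

1. $\alpha<\lambda_p$ *and* $\beta>\lambda_q$;
2. $\alpha=\lambda_p$ *and* $\lambda_q<\beta<\Gamma(\lambda_p)$;
3. $\lambda_p<\alpha<\alpha^*$ *and* $\beta\le\Gamma(\alpha)$;
4. $\alpha\ge\alpha^*$ *and* $\beta<\lambda_q$.

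In particular $(\alpha^*,\lambda_q)\notin\mathcal S$, which is the case left open in [3].

At the excluded point the answer depends on $p$ and $q$. Consider the condition
$$(q-1)|t|^p-q|t|^{p-2}t+(p-q)t+q-p+1\ge0\quad\text{for all }t\in\mathbb R. \tag{K}$$
This is the condition $p\in I(q)$ of [8]. It holds for $p=2$ and for $p$ close enough to $q$; see [8, Lemma 1.6 and the proof of Theorem 1.8].

**Theorem 1.3.**

*(i) If $\Gamma(\lambda_p)>\beta^*$, then $(\lambda_p,\Gamma(\lambda_p))\in\mathcal S$. This is the case whenever $p>2q$.*

*(ii) If (K) holds, then $\Gamma(\lambda_p)=\beta^*$ and $(\lambda_p,\beta^*)\notin\mathcal S$.*

In [8, 9], the local counterpart of the non-existence statement in (ii) is obtained only for balls.

**Theorem 1.4.** *Problem (EV) has at least two positive solutions in each of the following cases:*

*(i) $\lambda_p<\alpha<\alpha^*$ and $\lambda_q<\beta<\Gamma(\alpha)$;*

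*(ii) $\alpha=\lambda_p$ and $\beta^*<\beta<\Gamma(\lambda_p)$.*

*For every $\beta\in(\beta^*,\Gamma(\lambda_p))$ there is $\varepsilon>0$ such that (EV) has at least three positive solutions for $\alpha\in(\lambda_p-\varepsilon,\lambda_p)$.*

These results are unconditional because of the next theorem.

**Theorem 1.5.** *Let $p,q\in(1,\infty)$ be arbitrary and let $s_1,s_2\in(0,1)$ be distinct. Then $\phi_{s_1,p}$ and $\phi_{s_2,q}$ are linearly independent.*

**Remark 1.6.** We use the numbering of the arXiv version of [3].

(i) The case $\alpha^*=\infty$ occurs. In a ball, Hopf's lemma [14] gives $\psi\ge c\operatorname{dist}(\cdot,\partial\Omega)^{s_2}$. Hence $\|\psi\|^p\ge c\int_\Omega\operatorname{dist}(x,\partial\Omega)^{-(s_1-s_2)p}dx$, which is infinite when $(s_1-s_2)p\ge1$.

(ii) The curve in [3] is given by $\lambda^*(\theta)=\sup\{\lambda:(\lambda+\theta,\lambda)\in\mathcal S\}$. For $\theta<\lambda_p-\Gamma(\lambda_p)$, Theorem 1.2 shows that $\lambda^*(\theta)=\lambda_p-\theta$ and that the supremum is not attained. These values of $\theta$ must therefore be removed from [3, Theorem 1.7(i)].

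(iii) We do not use the blow-up lemma behind [3, Theorem 1.9], because it fails for $r=2$. There the eigenfunction $u$ is smooth at its maximum point $0$, so $\tau^{-2s}(u(0)-u(\tau x))\to0$, and $0$ does not solve the asserted limit equation.

(iv) Two questions remain open here. We do not decide the point $(\lambda_p,\Gamma(\lambda_p))$ when $p\le2q$, (K) fails and $\Gamma(\lambda_p)=\beta^*$. We also do not treat $s_1=s_2$.

Section 2 collects the tools, and Section 3 proves Theorem 1.5. Section 4 contains two estimates near $\phi$. Section 5 sets up the variational arguments, and Section 6 proves Theorems 1.2–1.4.

## 2. Preliminaries

**Notation.**

- $J_r(t)=|t|^{r-2}t$ and $\mathcal B_r(a,b)=|b|^r-|a|^r-rJ_r(a)(b-a)$. Thus $\mathcal B_r(a,b)>0$ unless $a=b$.
- $Du=u(x)-u(y)$, and $\hat u=tu(x)+(1-t)u(y)$ for $t\in[0,1]$. Thus $\partial_t\hat u=Du$.
- $u^\pm=\max\{\pm u,0\}$, and $u_\delta=u+\delta$ for $\delta>0$. Minimum and maximum are written $\wedge$ and $\vee$.
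- $d\mu_1=|x-y|^{-d-s_1p}dx\,dy$ and $d\mu_2=|x-y|^{-d-s_2q}dx\,dy$. Note that $d\mu_1\ge c\,dx\,dy$ on $\Omega\times\Omega$.
- Unmarked single and double integrals are over $\Omega$ and $\mathbb R^d\times\mathbb R^d$. Thus $\langle Au,v\rangle=\iint J_p(Du)Dv\,d\mu_1$, and similarly for $B$.
- $f(t)=\alpha(t^+)^{p-1}+\beta(t^+)^{q-1}$, $F(t)=\int_0^tf$, and $\mathcal E(u)=\|u\|^p/p+[u]^q/q$.
- $H_\alpha(u)=\|u\|^p-\alpha\|u^+\|_p^p$ and $G_\beta(u)=[u]^q-\beta\|u^+\|_q^q$.
- $I(u)=I_{\alpha,\beta}(u)=\mathcal E(u)-\int F(u)=H_\alpha(u)/p+G_\beta(u)/q$.

### 2.1. Known results

**Proposition 2.1.** *Let $0<s<1<r<\infty$.*

*(i) The space $W_0^{s,r}(\Omega)$ is uniformly convex, embeds compactly in $L^r(\Omega)$, and contains $C_c^\infty(\Omega)$ as a dense subspace [15, 16].*

*(ii) Every minimizer for $\lambda^1_{s,r}$, and every eigenfunction that is positive a.e., is a multiple of $\phi_{s,r}$. This function is bounded, and it is bounded away from zero on compact subsets of $\Omega$ [11, 12, 14, 19].*

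*(iii) If $\alpha,\beta\ge0$, positive solutions of (EV) are bounded [3, Theorem 4.1].*

*(iv) If $0<|E|<\infty$, then $\int_{\mathbb R^d\setminus E}|x-y|^{-d-sr}dy\ge c|E|^{-sr/d}$ for all $x$ [15, Lemma 6.1].*

*(v) Let $\Phi\in C^1(W)$ satisfy the Palais–Smale condition. If $u_0$ is a local but not a global minimizer, then $\Phi$ has a critical point $u_1\neq u_0$ with $\Phi(u_1)\ge\Phi(u_0)$ [24].*

By (i), $I$ is weakly sequentially lower semicontinuous. Also by (i),
$$\text{for each }\beta>\lambda_q\text{ there is a Lipschitz }\xi\ge0\text{ with compact support in }\Omega\text{ and }G_\beta(\xi)<0. \tag{2.1}$$
For this $\xi$ we have $I(t\xi)<0$ for small $t>0$.

### 2.2. Some elementary lemmas

**Lemma 2.2.**

*(i) If $\Psi$ is Lipschitz on $\mathbb R^2$ and $\Psi(0,0)=0$, then $(u,v)\mapsto\Psi(u,v)$ is continuous from $W\times W$ to $W$.*

*(ii) $(J_r(Du)-J_r(Dv))\,D(u-v)^+\ge0$, with equality only if $D(u-v)^+=0$. Also $J_r(Du)D(-u^-)\ge|Du^-|^r$.*

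*(iii) For $u,v\in W$ and $h=u-v$,*
$$\mathcal E(u)+\mathcal E(v)-\mathcal E(u\wedge v)-\mathcal E(u\vee v)\ge\iint\!\int_0^{Dh^+}\!\big(J_p(Dv+\tau-Dh^-)-J_p(Dv+\tau)\big)\,d\tau\,d\mu_1,$$
*and the inner integral is nonnegative.*

*(iv) If $(u_n)$ is bounded in $W$, $\varepsilon_n\in[0,1]$, and $Au_n+\varepsilon_nBu_n$ converges in $W^*$, then $(u_n)$ has a convergent subsequence.*

*Proof.* (i) follows from $|D\Psi(u,v)|\le C(|Du|+|Dv|)$, a.e. convergence of subsequences, and generalized dominated convergence. Part (ii) is elementary.

For (iii), write $u\vee v=v+h^+$ and $u\wedge v=v-h^-$. The right-hand side is then exactly the contribution of $\|\cdot\|^p/p$. Its inner integral is nonnegative because $Dh^+Dh^-\le0$. The contribution of $[\cdot]^q/q$ is nonnegative for the same reason.

For (iv), let $u_n\rightharpoonup u$. Monotonicity of $B$ gives $\limsup\langle Au_n,u_n-u\rangle\le0$. Convexity then gives $\limsup\|u_n\|\le\|u\|$, so $u_n\to u$. ∎

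Since Lipschitz functions extend to $\mathbb R^2$, part (i) justifies the test functions used below. By (iv), bounded Palais–Smale sequences of $I$ have convergent subsequences.

For $v>0$ and $g\ge0$ define
$$P_r(g,v)=|Dg|^r-J_r(Dv)\,D\Big(\frac{g^r}{v^{r-1}}\Big),\qquad 
S_{r,m}(g,v)=J_r(Dg)\,D\Big(\frac{g^{m-r+1}}{v^{m-r}}\Big)-J_r(Dv)\,D\Big(\frac{g^m}{v^{m-1}}\Big).$$
Parts (i)–(iii) of the next lemma are known [10, 20]. Part (iv) is a discrete and strict form of [8, Theorem 1.8].

**Lemma 2.3 (Discrete Picone inequalities).**

*(i) $P_r(g,v)\ge0$, with equality if and only if $D(g/v)=0$.*

*(ii) $J_p(Dv)D(g^q/v^{q-1})\le|Dg|^q|Dv|^{p-q}$.*

*(iii) $S_{q,p}(g,v)\ge0$.*

*(iv) If (K) holds and $g>0$, then $S_{p,q}(g,v)\ge0$, with equality only if $D(g/v)=0$.*

*Proof.* Writing differences as integrals of $t$-derivatives gives
$$P_r(g,v)=\int_0^1\mathcal B_r\Big(\frac{\hat g}{\hat v}Dv,\,Dg\Big)dt,\qquad Dg-\frac{\hat g}{\hat v}Dv=\frac{v(x)v(y)}{\hat v}\,D\Big(\frac gv\Big). \tag{2.2}$$
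This proves (i). Multiplying $P_q\ge0$ by $|Dv|^{p-q}$ proves (ii).

Let $g>0$, and put $a=Dv/\hat v$ and $b=Dg/\hat g$. In the same way,
$$S_{r,m}(g,v)=\int_0^1\hat g^m\hat v^{r-m}\Lambda_{r,m}(a,b)\,dt,\qquad \Lambda_{r,m}(a,b)=\mathcal B_r(a,b)+(m-r)(J_r(a)-J_r(b))(a-b).$$
Since $\Lambda_{q,p}\ge0$, (iii) follows, and it extends to $g\ge0$ by continuity.

The function $\Lambda_{p,q}$ is even and $p$-homogeneous. Moreover $\Lambda_{p,q}(1,0)=q-1$, and $\Lambda_{p,q}(\cdot,1)$ is the left side of (K). So (K) gives $\Lambda_{p,q}\ge0$. It also gives $\Lambda_{p,q}(0,1)>0$, because for $p=q+1$ the left side of (K) changes sign at $0$.

Suppose $D(g/v)\neq0$. If $Dv=0$ or $Dg=0$, the integrand is positive. Otherwise $a/b$ is strictly monotone in $t$. The function $\Lambda_{p,q}(\cdot,1)$ is analytic and nontrivial on both half-lines, so it has at most countably many zeros. Hence the integrand is positive a.e. ∎

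**Lemma 2.4 (Strong maximum principle).** *If $\varepsilon\ge0$ and $u\in W\setminus\{0\}$ satisfies $Au+\varepsilon Bu=f(u)$, then $u>0$ a.e. in $\Omega$. In particular, nonzero critical points of $I$ are positive solutions.*

*Proof.* Testing with $-u^-$ gives $u\ge0$. Now test with $\xi\theta$, where $0\le\xi\in C_c^\infty(\Omega)$ and $\theta=(1-u/\delta)^+$. Then $\int f(u)\xi\theta\to0$ as $\delta\to0$.

Since $D(\xi\theta)=\xi(x)D\theta+\theta(y)D\xi$ and $Du\,D\theta\le0$, we have $J_r(Du)D(\xi\theta)\le|Du|^{r-1}|D\xi|$. This bound is integrable for both operators. As $\delta\to0$, the left side converges to
$$-u(y)^{r-1}\xi(x)\mathbf 1_{\{u(x)=0\}}-u(x)^{r-1}\xi(y)\mathbf 1_{\{u(y)=0\}}.$$
Fatou's lemma gives $\iint u(y)^{p-1}\xi(x)\mathbf 1_{\{u(x)=0\}}\,d\mu_1=0$. As $u\ne0$ and $\xi$ is arbitrary, the claim follows. ∎

## 3. Linear independence of the first eigenfunctions

On $C^{1,1}$ sets, Theorem 1.5 follows from the known estimate $\phi_{s,r}\asymp\operatorname{dist}(\cdot,\partial\Omega)^s$ [14, 21]. That estimate can fail on Lipschitz sets. We instead read off the order $s$ at a single boundary point. Related estimates in cones and in Reifenberg flat domains appear in [4, 13, 23]; here an explicit barrier suffices.

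Fix $0<s<1<r<\infty$ and put $r'=r/(r-1)$. We use the fact that $(-\Delta)^s_r(x_d^+)^s=0$ in $\{x_d>0\}$ [21, Section 3].

**Lemma 3.1 (Barrier lemma).** *Let $0<\gamma<sr'$ and $\gamma\ne s$. Put $\ell(x)=x_d+\epsilon|x|$ and $U=(\ell^+)^\gamma$. If $|\epsilon|$ is small enough, then*
$$\operatorname{sign}(s-\gamma)\,(-\Delta)_r^sU\ge c\,\ell^{\gamma(r-1)-sr}\quad\text{in }\{\ell>0\}$$
*for some $c>0$, and the principal value converges locally uniformly there.*

*Proof.* Let $|\epsilon|\le1/4$, $h=\ell(x)>0$ and $X=x/h$, so that $|X|\ge4/5$. The substitution $y=x+hz$ gives
$$(-\Delta)^s_rU(x)=2h^{\gamma(r-1)-sr}\,\mathrm{P.V.}\!\int_{\mathbb R^d}\frac{J_r(g(z))}{|z|^{d+sr}}dz,\qquad g(z)=1-\big((1+z_d+\epsilon|X+z|-\epsilon|X|)^+\big)^\gamma .$$
On $B_{1/2}$ the functions $g$ are bounded in $C^2$, uniformly in $X$ and $\epsilon$. Moreover $g(0)=0$ and $|\nabla g(0)|\ge3\gamma/4$.

Let $e$ be the direction of $\nabla g(0)$. The inequality $|J_r(a+b)-J_r(a)|\le C(|a|+|b|)^{r-2}|b|$ yields
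$$|J_r(g(z))-J_r(\nabla g(0)\cdot z)|\le C|z|^r\Big(1+\Big|e\cdot\frac z{|z|}\Big|^{r-2}\Big)\quad\text{in }B_{1/2}.$$
The last factor is integrable on the sphere, and $J_r(\nabla g(0)\cdot z)$ is odd. Hence every annulus centred at $0$ and contained in $B_\delta$ contributes $O(\delta^{r-sr})$, uniformly in $X$ and $\epsilon$.

Next, $|g(z)|\le C(1+|z|)^\gamma$ and $\gamma(r-1)<sr$. As $\epsilon\to0$, $g$ converges locally uniformly in $z$ and uniformly in $X$. So the principal value tends, uniformly in $X$, to
$$c_\gamma=\mathrm{P.V.}\int_{\mathbb R^d}\frac{J_r(1-T^{\gamma/s})}{|z|^{d+sr}}dz,\qquad T=((1+z_d)^+)^s.$$
We know that $c_s=0$. For $T\ne1$, the number $1-T^{\gamma/s}-\frac\gamma s(1-T)$ has the sign of $s-\gamma$. Hence so does $c_\gamma=c_\gamma-(\gamma/s)^{r-1}c_s$. ∎

By Rademacher's theorem, $\partial\Omega$ has a tangent hyperplane at some point. After a rigid motion, this point is $0$ and for each $\varepsilon>0$ there is $R>0$ such that, for $0<|x|\le R$,
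$$x_d\ge\varepsilon|x|\ \Rightarrow\ x\in\Omega,\qquad\quad x\in\overline\Omega\ \Rightarrow\ x_d\ge-\tfrac\varepsilon2|x|. \tag{3.1}$$

**Proposition 3.2.**

*(i) If $0<\gamma<s$, then $\phi_{s,r}(x)\le C|x|^\gamma$ near $0$.*

*(ii) If $s<\gamma<\min\{1,sr'\}$, then $\phi_{s,r}(x)\ge c|x|^\gamma$ for $x$ near $0$ with $x_d\ge|x|/2$.*

*Proof.* Write $u=\phi_{s,r}$. Take $\varepsilon>0$ small, and apply Lemma 3.1 with $\epsilon=\varepsilon$ in case (i) and $\epsilon=-\varepsilon$ in case (ii). Let $R$ be as in (3.1). Choose $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{R/2}$. Put
$$V=\chi U+1-\chi\ \text{ in case (i)},\qquad V=\chi U\ \text{ in case (ii)}.$$
On $\{\ell>0\}\cap B_{R/4}$, the functions $(-\Delta)^s_rV$ and $(-\Delta)^s_rU$ differ by a bounded function. The exponent in Lemma 3.1 is negative. So for some $\rho\in(0,R/4)$,
$$\operatorname{sign}(s-\gamma)(-\Delta)^s_rV\ge1\quad\text{in }O:=\{\ell>0\}\cap B_\rho. \tag{3.2}$$
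The function $V$ is bounded, it is smooth in $O$, and the principal value converges locally uniformly there. Hence (3.2) holds weakly against nonnegative bounded $W^{s,r}$ functions with compact support in $O$.

(i) By (3.1), $V>0$ on $\overline\Omega\setminus\{0\}$. Choose $M$ with $M^{r-1}\ge\lambda^1_{s,r}$ such that $V^\delta:=MV(\cdot+\delta e_d)\ge1$ on $\overline\Omega\setminus B_{\rho/2}$ for all small $\delta>0$. Then $\xi=(u-V^\delta)^+$ is supported in $\overline\Omega\cap\overline B_{\rho/2}$, which is a compact subset of $O-\delta e_d$.

Thus $\xi$ is an admissible test function for both $u$ and $V^\delta$. Since $u\le1$,
$$\iint\frac{(J_r(Du)-J_r(DV^\delta))D\xi}{|x-y|^{d+sr}}\,dx\,dy\le0.$$
By Lemma 2.2(ii), $\xi=0$. Letting $\delta\to0$ gives $u\le MV$.

(ii) By (3.1), $\operatorname{supp}V\setminus B_{\rho/2}$ is a compact subset of $\Omega$. So $mV\le u$ outside $B_{\rho/2}$ for some $m>0$. For $\delta>0$, the function $(mV-u-\delta)^+$ has compact support in $O\subset\Omega$. In $O$, the function $mV-\delta$ is a subsolution and $u$ is a supersolution of $(-\Delta)_r^s=0$. As in (i), this gives $mV-\delta\le u$. Let $\delta\to0$. ∎

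**Proof of Theorem 1.5:** We may assume $s_2<s_1$. Choose $s_2<\gamma_2<\gamma_1<s_1$ with $\gamma_2<s_2q'$. By Proposition 3.2,
$$0<\phi_{s_1,p}(x)/\phi_{s_2,q}(x)\le C|x|^{\gamma_1-\gamma_2}$$
for a.e. small $x$ with $x_d\ge|x|/2$. So the quotient is not constant. ∎

Together with Proposition 2.1(ii), this gives $\alpha^*>\lambda_p$ and $\beta^*>\lambda_q$.

## 4. Estimates near the first eigenfunction

Write $H=H_{\lambda_p}\ge0$ and $R(w)=Aw-\lambda_p(w^+)^{p-1}\in W^*$, so that $H(w)=\langle R(w),w\rangle$. We start with a ground state inequality of the type used in [18].

**Lemma 4.1.** *For $w\in W$ we have $\iint_{\Omega\times\Omega}P_p(w^+,\phi)\,dx\,dy\le CH(w)$.*

*Proof.* Let $g=w^+\wedge k$, and test the equation of $\phi$ with $g^p/\phi_\delta^{p-1}$. This gives
$$\iint P_p(g,\phi_\delta)\,d\mu_1=\|g\|^p-\lambda_p\int g^p(\phi/\phi_\delta)^{p-1}.$$
Use $\|g\|\le\|w\|$, and apply Fatou's lemma as $\delta\to0$ and then $k\to\infty$. ∎

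**Proposition 4.2 (Gradient inequality).** *If $w_n\to\phi$ in $W$, then $H(w_n)\le o(1)\|R(w_n)\|_{W^*}$.*

*Proof.* We omit the index $n$ and put $R=R(w)$ and $\eta=\|R\|_{W^*}$. Note that $H(w)\le C\eta$. For $\tau\in(0,1)$ set
$$m(\tau)=\int_{\{w<\tau\phi\}}\phi^p,\qquad e(\tau)=\iint\!\int_0^1\mathbf 1_{\{\hat w<\tau\hat\phi\}}\big(|Dw|^p+|D\phi|^p\big)\,dt\,d\mu_1 .$$
The natural test function $\phi^p/w^{p-1}$ must be truncated where $w/\phi$ is small. Steps 1–3 show that the truncation costs only $o(1)\eta$.

**Step 1: $m(1/2)\le C\eta$.** Suppose that $\phi(x)=a\in(0,1]$, $\phi(y)=b\in[\frac12,1]$, $w^+(x)=az$ and $w(y)=b\zeta$, where $z\in[0,\frac12]$ and $\zeta\in[\frac34,2]$. Then
$$P_p(w^+,\phi)=|az-b\zeta|^p-J_p(a-b)(az^p-b\zeta^p).$$
This expression is continuous, positive for $a>0$, and zero for $a=0$. It is $C^1$ near $a=0$, and its $a$-derivative at $a=0$ is $b^{p-1}\mathcal B_p(\zeta,z)>0$. By compactness it is at least $ca\ge ca^p$.

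For large $n$, the set of $y$ with $\phi(y)\ge\frac12$ and $\frac34\le w(y)/\phi(y)\le2$ has measure bounded below. Lemma 4.1 now gives $m(1/2)\le CH(w)\le C\eta$.

**Step 2: for fixed $\tau\le1/4$, $e(\tau)\le Cm(2\tau)+o(1)\eta$.** First,
$$\|w^-\|_p^p\le C\|w^-\|^p\le C\langle R,-w^-\rangle\le o(1)\eta.$$
Let $\sigma\in\{\tau,2\tau\}$ and $v=(\sigma\phi-w)^+$. By Lemma 2.2(i), $v\to0$ in $W$. Also
$$Dv=\int_0^1\mathbf 1_{\{\hat w<\sigma\hat\phi\}}(\sigma D\phi-Dw)\,dt. \tag{4.1}$$
Therefore
$$\begin{aligned}
&\iint\!\int_0^1\mathbf 1_{\{\hat w<\sigma\hat\phi\}}\big(J_p(\sigma D\phi)-J_p(Dw)\big)(\sigma D\phi-Dw)\,dt\,d\mu_1\\
&\qquad=\lambda_p\int\big((\sigma\phi)^{p-1}-(w^+)^{p-1}\big)v-\langle R,v\rangle\\
&\qquad\le\lambda_p\int_{\{w<\sigma\phi\}}\phi^{p-1}(\phi+w^-)+o(1)\eta\ \le\ Cm(2\tau)+o(1)\eta .
\end{aligned}$$
The function $(X,Y)\mapsto\sum_{\sigma\in\{\tau,2\tau\}}(J_p(\sigma X)-J_p(Y))(\sigma X-Y)$ is continuous, $p$-homogeneous and positive away from the origin. So it is at least $c(|X|^p+|Y|^p)$. Adding the estimates for the two values of $\sigma$ proves the claim.

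**Step 3: $m(1/16)+e(1/16)\le o(1)\eta$.** Let $v=(\phi/4-w)^+$. By (4.1), Jensen's inequality and Steps 1–2, we have $\|v\|^p\le Ce(1/4)\le C\eta$. Since $|\{v>0\}|\to0$, Proposition 2.1(iv) gives
$$m(1/8)\le8^p\|v\|_p^p\le C|\{v>0\}|^{s_1p/d}\|v\|^p\le o(1)\eta .$$
Now apply Step 2 with $\tau=1/16$.

**Step 4: conclusion.** Put $\tau=1/16$. For $a\in\mathbb R$ and $b\ge0$ define
$$\Psi(a,b)=\begin{cases}\tau^{-p}a,& a\le\tau b,\\ b^p/a^{p-1},& a>\tau b.\end{cases}$$
This function is Lipschitz and $\Psi(b,b)=b$. Hence $\xi=\Psi(w,\phi)$ satisfies $\|w-\xi\|\to0$.

The quantity $J_p(Dw)\,\partial_t\Psi(\hat w,\hat\phi)$ equals $\tau^{-p}|Dw|^p$ where $\hat w<\tau\hat\phi$. For a.e. other $t$ it is at most $|D\phi|^p$, by Young's inequality. Thus
$$\langle Aw,\xi\rangle\le\|\phi\|^p+\tau^{-p}e(\tau),\qquad\int(w^+)^{p-1}\xi\ge\|\phi\|_p^p-m(\tau).$$
Step 3 gives $\langle R,\xi\rangle\le o(1)\eta$. Finally, $H(w)=\langle R,w-\xi\rangle+\langle R,\xi\rangle\le o(1)\eta$. ∎

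The next proof contains a nonlocal version of the improved Poincaré inequality of Fleckinger-Pellé and Takáč [17]. Its use for $p>2q$ follows [7].

**Proposition 4.3.** *Let $p>2q$ and $0\le w_n\to\phi$ in $W$. Then $G_{\beta^*}(w_n)\ge-o(1)H(w_n)^{q/p}$.*

*Proof.* We omit $n$ and write $H=H(w)$. If $H=0$, then $w$ is a multiple of $\phi$ and $G_{\beta^*}(w)=0$. So assume $H>0$. Since $p>2$,
$$\mathcal B_p(a,a+h)\asymp|a|^{p-2}h^2+|h|^p. \tag{4.2}$$

**Step 1.** We find numbers $k\to1$ such that $v=w-k\phi$ satisfies
$$\int(\phi^{p-2}v^2+|v|^p)+\iint\big(|D\phi|^{p-2}|Dv|^2+|Dv|^p\big)d\mu_1\le CH. \tag{4.3}$$
Let $z=w/\phi$ and $P=P_p(w,\phi)$. We have $\hat\phi\le1$ and $\hat w/\hat\phi\ge(1-t)w(y)$. Hence (2.2) and (4.2) give
$$P(x,y)\ge c_\sigma\,\phi(x)^p\big(|Dz|^2+|Dz|^p\big)\quad\text{if }\ \min\{\phi(y),w(y),|D\phi|\}\ge\sigma. \tag{4.4}$$

By Proposition 3.2, $\phi$ is not constant on $\Omega$. So there are $\sigma>0$ and sets $E_1,E_2$ of positive measure, on which $\phi\ge2\sigma$, such that $|D\phi|\ge2\sigma$ on $E_1\times E_2$. For large $n$, the set $E_i\cap\{w\ge\sigma\}$ has measure at least $|E_i|/2$. By Lemma 4.1 and averaging, there are points $y_i$ in these sets with
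$$P(y_1,y_2)+\int\big(P(x,y_1)+P(x,y_2)\big)dx\le CH.$$
Put $k=z(y_1)$. Every $x\in\Omega$ satisfies $|\phi(x)-\phi(y_i)|\ge\sigma$ for some $i$. Applying (4.4) to $(x,y_i)$ and to $(y_1,y_2)$ gives
$$\phi(x)^p\big(|z(x)-k|^2+|z(x)-k|^p\big)\le C\big(P(x,y_1)+P(x,y_2)+P(y_1,y_2)\big).$$
This bounds the first integral in (4.3), and it shows that $k\to1$. The second integral is then bounded by means of (4.2) and the identity
$$\iint\mathcal B_p(kD\phi,Dw)\,d\mu_1=H+\lambda_p\int\mathcal B_p(k\phi,w).$$

**Step 2.** Since $G_{\beta^*}(k\phi)=0$, convexity gives
$$G_{\beta^*}(w)\ge-C\iint_{Q\times Q}|D\phi|^{q-1}|Dv|\,d\mu_2-C\int(\phi^{q-1}|v|+|v|^q). \tag{4.5}$$
Here $Q$ is a ball containing $\overline\Omega$; pairs outside $Q\times Q$ are absorbed in the last term.

Let $r=p/q\in(2,p)$. By (4.3), $v/H^{1/r}\to0$ in $L^2(\phi^{p-2}dx)$. It suffices to argue along subsequences, so we may assume that this convergence holds a.e. Then
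$$Z_1=\frac{|D\phi|^{q-1}|Dv|}{H^{1/r}|x-y|^{s_1q}},\qquad Z_2=\frac{\phi^{q-1}|v|+|v|^q}{H^{1/r}}$$
tend to $0$ a.e.

Put $d\nu=|x-y|^{-d}dx\,dy$. For $X,Y\ge0$ we have $X^{p-r}Y^r\le X^{p-2}Y^2+Y^p$. So (4.3) shows that $Z_1$ is bounded in $L^r(\nu)$ and $Z_2$ is bounded in $L^r(\Omega)$. Both therefore tend weakly to $0$. Since $|x-y|^{(s_1-s_2)q}\in L^{r'}(Q\times Q,\nu)$, both integrals in (4.5) are $o(H^{1/r})$. ∎

## 5. Variational framework

### 5.1. Compactness

**Proposition 5.1.** *Let $\alpha_n\ge\lambda_p$ be bounded, $\|u_n\|\to\infty$, and $-C\le\beta_n\le C\|u_n\|^{p-q}$. If $I'_{\alpha_n,\beta_n}(u_n)$ is bounded in $W^*$, then $\alpha_n\to\lambda_p$ and $\limsup\beta_n\le\beta^*$.*

*Proof.* We may pass to subsequences freely. Put $t_n=\|u_n\|/\|\phi\|$, $w_n=u_n/t_n$ and $\varepsilon_n=t_n^{q-p}$. Since $q>1$,
$$Aw_n+\varepsilon_nBw_n=\alpha_n(w_n^+)^{p-1}+\varepsilon_n\beta_n(w_n^+)^{q-1}+o(\varepsilon_n)\quad\text{in }W^*. \tag{5.1}$$
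Let $\alpha_n\to\alpha$ and $\varepsilon_n\beta_n\to\gamma\ge0$. By Lemma 2.2(iv), $w_n\to w$ in $W$, and $Aw=\alpha(w^+)^{p-1}+\gamma(w^+)^{q-1}$. By Lemma 2.4, $w>0$ a.e.

Test this equation with $\phi^p/w_\delta^{p-1}$, use Lemma 2.3(i), and let $\delta\to0$. We get
$$\alpha\|\phi\|_p^p+\gamma\int\phi^pw^{q-p}\le\lambda_p\|\phi\|_p^p.$$
Hence $\alpha=\lambda_p$, $\gamma=0$ and $w=\phi$.

Suppose that $\beta_n\ge\beta^*+\sigma$ for some $\sigma>0$, and put $\kappa_n=\alpha_n-\lambda_p+\varepsilon_n\beta_n>0$. By (5.1), $\|R(w_n)\|_{W^*}\le C\kappa_n$. Testing (5.1) with $w_n$ gives
$$H(w_n)=(\alpha_n-\lambda_p)\|w_n^+\|_p^p+\varepsilon_n\big(\beta_n\|w_n^+\|_q^q-[w_n]^q+o(1)\big)\ge c\kappa_n .$$
This contradicts Proposition 4.2. ∎

In particular, $I$ satisfies the Palais–Smale condition if $\alpha>\lambda_p$, and also if $\alpha=\lambda_p$ and $\beta>\beta^*$.

**Proposition 5.2.** *Let $(\alpha_n,\beta_n)\in\mathcal S$ with $\lambda_p\le\alpha_n\to\alpha<\infty$ and $\beta_n\to\beta\in(\lambda_q,\infty]$. If $\alpha>\lambda_p$ or $\beta>\beta^*$, then $\beta<\infty$ and $(\alpha,\beta)\in\mathcal S$.*

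*Proof.* Let $u_n$ be corresponding positive solutions. Take $\xi$ as in (2.1) for some $\beta_0\in(\lambda_q,\beta)$, and test with $\xi^q/(u_n+\delta)^{q-1}$. Lemma 2.3(i), (ii) and Hölder's inequality give, as $\delta\to0$,
$$\beta_n\|\xi\|_q^q-[\xi]^q\le\|\xi\|^q\|u_n\|^{p-q}. \tag{5.2}$$
By (5.2) and Proposition 5.1, $(u_n)$ is bounded. Hence $\beta<\infty$. By Lemma 2.2(iv), a subsequence converges to a critical point of $I_{\alpha,\beta}$. This point is nonzero by (5.2). ∎

### 5.2. Local minimizers and supersolutions

**Lemma 5.3.** *Let $N(u)=\|u\|$, or let $N(u)=\|(u-\bar u)^+\|_p$ with $0\le\bar u\in W$. Suppose that $\inf_{\{N\le\rho\}}I_{\alpha_0,\beta_0}<\inf_{\{N=\rho\}}I_{\alpha_0,\beta_0}$ for some $\rho>0$. Then for all $(\alpha,\beta)$ near $(\alpha_0,\beta_0)$ with $\beta>\lambda_q$, problem (EV) has a positive solution in $\{N<\rho\}$ which is a local minimizer of $I_{\alpha,\beta}$ in $W$.*

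*Proof.* The set $\{N\le\rho\}$ is weakly sequentially closed, and $\|u^+\|_p$ is bounded on it. So on this set $I_{\alpha,\beta}$ is coercive, and it converges uniformly to $I_{\alpha_0,\beta_0}$ as $(\alpha,\beta)\to(\alpha_0,\beta_0)$. Its minimum is therefore attained in the open set $\{N<\rho\}$. The minimum is negative by (2.1), so Lemma 2.4 applies. ∎

Obtaining a local minimizer below a supersolution is a classical idea [2], and a direct argument in the energy space appears in [1]. Here the nonlocal term in Lemma 2.2(iii) takes the place of boundary estimates.

**Proposition 5.4.** *Let $(\bar\alpha,\bar\beta)\in\mathcal S$, $0\le\alpha\le\bar\alpha$, $\lambda_q<\beta\le\bar\beta$ and $(\alpha,\beta)\ne(\bar\alpha,\bar\beta)$. Then $(\alpha,\beta)$ is an interior point of $\mathcal S$. For all nearby parameters there is a positive solution which is a local minimizer of the energy, and these solutions are bounded in $L^p(\Omega)$.*

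*Proof.* Let $\bar u$ be a positive solution for $(\bar\alpha,\bar\beta)$. It is bounded, and $\langle I'(\bar u),v\rangle>0$ for all nonzero $v\ge0$ in $W$. Put $N(u)=\|(u-\bar u)^+\|_p$ and $m=\inf_{\{u\le\bar u\}}I$.

The infimum of $I$ on $\{N=\rho\}$ is attained, because $N$ is weakly sequentially continuous. By Lemma 5.3, it therefore suffices to rule out a sequence with $0<N(u_n)\to0$ and $I(u_n)\le m$.

Such a sequence is bounded. A subsequence converges weakly in $W$ and strongly in $L^p$ to some $u_0\le\bar u$ with $I(u_0)=m$. Since $I(t\bar u)<I(\bar u)$ for $t<1$ close to $1$, we have $u_0\ne\bar u$. So there is $\sigma>0$ with $|\{\bar u-u_n\ge\sigma\}|\ge\sigma$ for large $n$.

Put $v_n=(u_n-\bar u)^+$. Then $0\ge I(u_n)-I(u_n\wedge\bar u)=T_1+T_2$, where
$$T_1=\mathcal E(u_n)+\mathcal E(\bar u)-\mathcal E(u_n\wedge\bar u)-\mathcal E(u_n\vee\bar u),\qquad T_2=I(\bar u+v_n)-I(\bar u).$$

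**Estimate of $T_1$:** In Lemma 2.2(iii), keep only the pairs with $0<v_n(x)\le1$ and $(\bar u-u_n)(y)\ge\sigma$. The function $J_p(\cdot+\sigma)-J_p$ has a positive minimum on every compact interval. Hence, with $c_1>0$ independent of $n$,
$$T_1\ge c_1\int_{\{v_n\le1\}}v_n .$$

**Estimate of $T_2$:** Since $\langle I'(\bar u),v_n\rangle\ge0$ and $\mathcal B_q\ge0$,
$$T_2\ge\frac1p\iint\mathcal B_p(D\bar u,D\bar u+Dv_n)\,d\mu_1-\int\big(F(\bar u+v_n)-F(\bar u)-f(\bar u)v_n\big).$$
Choose $\delta\in(0,1)$, independent of $n$, such that the last integrand is at most $c_1v_n/2$ where $v_n\le\delta$. Where $v_n>\delta$ it is at most $Cv_n^p$.

If $v_n(x)>\delta$ and $v_n(y)\le\delta/2$, then $Dv_n\ge v_n(x)/2\ge\delta/2$. As $D\bar u$ is bounded, this gives $\mathcal B_p(D\bar u,D\bar u+Dv_n)\ge c\,v_n(x)^p$. Moreover $|\{v_n>\delta/2\}|\to0$. By Proposition 2.1(iv), there are $M_n\to\infty$ with
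$$T_1+T_2\ge\frac{c_1}2\int_{\{v_n\le\delta\}}v_n+(M_n-C)\int_{\{v_n>\delta\}}v_n^p.$$
Since $v_n\ne0$, the right side is positive for large $n$. This is a contradiction. ∎

## 6. Existence and non-existence of positive solutions

**Proposition 6.1.** *We have $(\alpha,\beta)\notin\mathcal S$ in each of the following cases:*

*(i) $\alpha\le\lambda_p$ and $\beta\le\lambda_q$;*

*(ii) $\alpha\ge\alpha^*$ and $\beta\ge\lambda_q$;*

*(iii) $\beta>\lambda_q$ is fixed and $\alpha$ is large enough;*

*(iv) (K) holds, $\alpha\ge\lambda_p$ and $\beta\ge\beta^*$.*

*Proof.* Suppose that $u$ is a positive solution.

(i) The numbers $H_\alpha(u)$ and $G_\beta(u)$ are nonnegative and have sum zero. So $u$ is a multiple of both $\phi$ and $\psi$, contrary to Theorem 1.5.

(ii) Here $\psi\in W$. Test with $\psi^p/u_\delta^{p-1}$. Lemma 2.3(iii) and the equation of $\psi$ give
$$\int f(u)\frac{\psi^p}{u_\delta^{p-1}}+\iint P_p(\psi,u_\delta)\,d\mu_1\le\alpha^*\|\psi\|_p^p+\lambda_q\int\frac{\psi^p}{u_\delta^{p-q}} . \tag{6.1}$$
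We first show that the last integral stays bounded as $\delta\to0$. Choose $\sigma>0$ with $|\{u\ge2\sigma\}|>0$. If $u(x)\le\sigma$ and $u(y)\ge2\sigma$, then
$$P_p(\psi,u_\delta)\ge\sigma^{p-1}\psi(x)^pu_\delta(x)^{1-p}-1 .$$
Put $X_\delta=\int\psi^pu_\delta^{1-p}$. By (6.1) and Hölder's inequality,
$$X_\delta\le C+C\int\psi^pu_\delta^{q-p}\le C+CX_\delta^{(p-q)/(p-1)}.$$
So $X_\delta$ is bounded, and $\int\psi^pu^{q-p}<\infty$. Letting $\delta\to0$ in (6.1) now gives
$$(\alpha-\alpha^*)\|\psi\|_p^p+(\beta-\lambda_q)\int\psi^pu^{q-p}+\iint_{\Omega\times\Omega}P_p(\psi,u)\,d\mu_1\le0 .$$
Hence $(\alpha,\beta)=(\alpha^*,\lambda_q)$ and $u=c\psi$. The equation reduces to $A\psi=\alpha^*\psi^{p-1}$. This contradicts Proposition 2.1(ii) and Theorem 1.5.

(iii) Let $g_0$ be the function given by (2.1). Put $\xi=(g_0^{q/p}-\epsilon)^+\in W$ and $g=\xi^{p/q}$. Then $g$ is a $1$-Lipschitz function of $g_0$, so $G_\beta(g)<0$ for small $\epsilon>0$.

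Let $\alpha>0$, so that $tf'(t)\ge(q-1)f(t)$ for $t>0$. For $r\in\{p,q\}$, $h\ge0$ and $X=\hat h|Du|/\hat u_\delta$, we obtain
$$J_r(Du)\,\partial_t\frac{\hat h^r}{f(\hat u_\delta)}\le\frac{\hat u_\delta^{r-1}}{f(\hat u_\delta)}\big(rX^{r-1}|Dh|-(q-1)X^r\big)\le\frac{\hat u_\delta^{r-1}}{f(\hat u_\delta)}\Big(\frac{r-1}{q-1}\Big)^{r-1}|Dh|^r .$$
Test the equation with $\xi^p/f(u_\delta)=g^q/f(u_\delta)$, and use this bound with $(r,h)=(p,\xi)$ and $(r,h)=(q,g)$. As $\delta\to0$ we get
$$\|g\|_q^q\le C\|\xi\|^p/\alpha+[g]^q/\beta .$$
Since $G_\beta(g)<0$, this bounds $\alpha$ from above.

(iv) The solution $u$ is bounded. Test its equation with $\phi_\delta^qu_\delta^{1-q}-\delta$, and test the equation of $\phi$ with $\phi_\delta^{q-p+1}u_\delta^{p-q}-\delta$. Using $P_q(\phi_\delta,u_\delta)\ge0$, we find
$$\int f(u)\big(\phi_\delta^qu_\delta^{1-q}-\delta\big)+\iint S_{p,q}(\phi_\delta,u_\delta)\,d\mu_1\le\lambda_p\int\phi^{p-1}\big(\phi_\delta^{q-p+1}u_\delta^{p-q}-\delta\big)+[\phi]^q .$$
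The single integrals have uniformly bounded integrands. By Lemma 2.3(iv) and Fatou's lemma,
$$(\alpha-\lambda_p)\int\phi^qu^{p-q}+(\beta-\beta^*)\|\phi\|_q^q+\iint_{\Omega\times\Omega}S_{p,q}(\phi,u)\,d\mu_1\le0 .$$
Hence $(\alpha,\beta)=(\lambda_p,\beta^*)$ and $u=c\phi$, so that $B\phi=\beta^*\phi^{q-1}$. By density, $\phi$ is a positive eigenfunction of $(-\Delta)^{s_2}_q$. This contradicts Theorem 1.5. ∎

**Proposition 6.2.**

*(i) If $\alpha<\lambda_p$ and $\beta>\lambda_q$, then $(\alpha,\beta)\in\mathcal S$.*

*(ii) If $\alpha>\lambda_p$ and $\beta<\lambda_q$, then $(\alpha,\beta)\in\mathcal S$. If $\lambda_p<\alpha<\alpha^*$, then $(\alpha,\lambda_q)\in\mathcal S$ and $\Gamma(\alpha)>\lambda_q$.*

*(iii) $\Gamma(\lambda_p)\ge\beta^*$, and the inequality is strict if $p>2q$.*

*Proof.* (i) The functional $I$ is coercive, and its minimum is negative by (2.1).

(ii) In both cases $G_\beta\ge0$. We claim that $\max\{H_\alpha(w),G_\beta(w)\}\ge c>0$ for $\|w\|=1$. Otherwise there is a weak limit $w$ with
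$$\alpha\|w^+\|_p^p\ge1,\qquad H_\alpha(w)\le0,\qquad G_\beta(w)\le0.$$
This forces $\beta=\lambda_q$ and makes $w$ a positive multiple of $\psi$. Then $\alpha\ge\alpha^*$, which is excluded.

Thus $I(\rho w)\ge\min\{c\rho^p/p,\ c\rho^q/q-C\rho^p\}$ for $\|w\|=1$. So $\inf_{\|u\|=\rho}I>0$ for all small $\rho>0$. Also $I(t\phi)\to-\infty$ as $t\to\infty$. Propositions 5.1 and 2.1(v) give a nonzero critical point. Lemma 5.3, applied at $(\alpha,\lambda_q)$, gives $\Gamma(\alpha)>\lambda_q$.

(iii) Let $\alpha=\lambda_p$. Suppose that $\|u_n\|\to\infty$ and $I(u_n)\le C$. Then $\|u_n^+\|\to\infty$ and $I(u_n^+)\le I(u_n)$. Write $u_n^+=t_nw_n$ with $\|w_n\|=\|\phi\|$. We have $H(w_n)\le Ct_n^{q-p}\to0$, so $w_n\to\phi$ in $W$ by Proposition 2.1(i), (ii).

If $\lambda_q<\beta<\beta^*$, this gives $I(u_n)\ge t_n^qG_\beta(w_n)/q\to\infty$, a contradiction. So $I$ is coercive and $(\lambda_p,\beta)\in\mathcal S$. Hence $\Gamma(\lambda_p)\ge\beta^*$.

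Now let $\beta=\beta^*$ and $p>2q$. With $h_n=t_nH(w_n)^{1/p}$, Proposition 4.3 gives
$$I(u_n)\ge h_n^p/p-o(1)h_n^q\ge-o(1).$$
Therefore $\liminf_{\|u\|\to\infty}I(u)\ge0$, while $\inf I<0$ by (2.1). Lemma 5.3 applies at $(\lambda_p,\beta^*)$ on a large ball, and it gives $\Gamma(\lambda_p)>\beta^*$. ∎

**Proof of Theorem 1.2:** The inequalities $\alpha^*>\lambda_p$ and $\beta^*>\lambda_q$ were obtained in Section 3. By Proposition 5.2, $\Gamma$ is finite on $[\lambda_p,\infty)$. By Propositions 6.1(ii) and 6.2,
$$\Gamma(\lambda_p)\ge\beta^*,\qquad\Gamma>\lambda_q\ \text{ on }[\lambda_p,\alpha^*),\qquad\Gamma=\lambda_q\ \text{ on }[\alpha^*,\infty).$$
By Proposition 5.4, every $(\alpha,\beta)$ with $\alpha\ge\lambda_p$ and $\lambda_q<\beta<\Gamma(\alpha)$ is an interior point of $\mathcal S$. In particular, $\Gamma$ is lower semicontinuous. By Proposition 5.2, $(\alpha,\Gamma(\alpha))\in\mathcal S$ for $\lambda_p<\alpha<\alpha^*$. Together with Propositions 6.1(i), (ii) and 6.2(i), (ii), this gives the stated description of $\mathcal S$.

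Let $\lambda_p\le\alpha<\alpha'<\alpha^*$. Since $(\alpha',\Gamma(\alpha'))\in\mathcal S$, Proposition 5.4 shows that $(\alpha,\Gamma(\alpha'))$ is an interior point of $\mathcal S$. Hence $\Gamma(\alpha)>\Gamma(\alpha')$.

Upper semicontinuity follows from monotonicity at $\lambda_p$, and from Proposition 5.2 at every $\alpha>\lambda_p$. Finally, Proposition 6.1(iii) gives $\Gamma(\alpha)\to\lambda_q$ as $\alpha\to\infty$. ∎

**Proof of Theorem 1.3:** Part (i) follows from Propositions 5.2 and 6.2(iii). Part (ii) follows from Propositions 6.1(iv) and 6.2(iii). ∎

**Proof of Theorem 1.4:** In all three situations, Proposition 5.4 gives a positive solution $u_0$ which is a local minimizer of $I$. In the third we apply it at $(\lambda_p,\beta)$ and take $\varepsilon$ small, so that $\alpha>0$ and $\|u_0\|_p$ is bounded independently of $\alpha$.

**Step 1: truncation.** Define
$$\tilde F(x,t)=\begin{cases}F(t),&t\ge u_0(x),\\ F(u_0(x))+f(u_0(x))(t-u_0(x)),&t<u_0(x),\end{cases}\qquad \tilde I(u)=\mathcal E(u)-\int\tilde F(x,u).$$
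If $u$ is a critical point of $\tilde I$, then $\langle\mathcal E'(u_0)-\mathcal E'(u),(u_0-u)^+\rangle=0$. By Lemma 2.2(ii), $u\ge u_0$, so $u$ is a positive solution of (EV).

Convexity of $\mathcal E$ gives $\tilde I(u\wedge u_0)\ge\tilde I(u_0)$. Lemma 2.2(iii) then gives $\tilde I(u)\ge\tilde I(u\vee u_0)=I(u\vee u_0)$. The map $u\mapsto u\vee u_0$ is continuous, so $u_0$ is a local minimizer of $\tilde I$.

We also have
$$\|\tilde I'(u)-I'(u)\|_{W^*}\le C\|f(u_0)\|_{p'},\qquad \tilde I(t\phi)\le I(t\phi)+\int f(u_0)u_0\quad(t\ge0). \tag{6.2}$$
In cases (i) and (ii), Palais–Smale sequences of $\tilde I$ are bounded, by (6.2) and Proposition 5.1. For $\alpha<\lambda_p$ they are bounded because $\tilde I$ is coercive. By Lemma 2.2(iv), $\tilde I$ satisfies the Palais–Smale condition in all cases.

**Step 2: two solutions.** In cases (i) and (ii),
$$I(t\phi)=\frac{t^p}p(\lambda_p-\alpha)\|\phi\|_p^p+\frac{t^q}q(\beta^*-\beta)\|\phi\|_q^q\to-\infty\quad\text{as }t\to\infty.$$
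By (6.2), $u_0$ is not a global minimizer of $\tilde I$. Proposition 2.1(v) gives a second positive solution.

**Step 3: three solutions.** There is $M$, independent of $\alpha$ near $\lambda_p$, with $\tilde I(u_0)\ge-M$ and $\int f(u_0)u_0\le M$. Since $\beta>\beta^*$, we can fix $t$ with $I_{\lambda_p,\beta}(t\phi)<-2M$. For $\alpha<\lambda_p$ close to $\lambda_p$, (6.2) gives $\tilde I(t\phi)<\tilde I(u_0)$.

So the coercive functional $\tilde I$ has a global minimizer $u_2$ with $\tilde I(u_2)<\tilde I(u_0)$. Proposition 2.1(v) gives a critical point $u_1\ne u_0$ with $\tilde I(u_1)\ge\tilde I(u_0)$. The functions $u_0,u_1,u_2$ are three distinct positive solutions. ∎
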